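# A short proof of the higher-order Orlicz–Petty projection inequality, with all equality cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $m$th order Orlicz–Petty projection inequality of Zhou, Ye and Zhang, including both of their uniqueness statements, using only textbook convexity. If no Steiner symmetrization improves a body, then a rescaled normal field on its boundary satisfies $(N(x)+N(y))\cdot(x-y)=0$. This identity gives an explicit quadratic equation for the boundary. The argument does not use strict convexity, so for $n\ge2$ it also determines the maximizers for every admissible Orlicz function.

## 1. Introduction

Let $\mathcal K$ be the set of convex bodies in $\mathbb R^n$ with the origin in their interior. Write $B$ for the unit ball and $|\cdot|$ for volume in the appropriate dimension. Vectors in $\mathbb R^n$ are columns and vectors in $\mathbb R^m$ are rows. Throughout, $\Phi:\mathbb R^m\to[0,\infty)$ is convex and satisfies
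$$\Phi(0)=0,\qquad \Phi(w)+\Phi(-w)>0\quad\text{for } w\ne0 .$$
Let $K\in\mathcal K$ have support function $h_K$ and surface area measure $S_K$. For an $n\times m$ matrix $X$, put
$$E_K(X)=\frac1{n|K|}\int_{S^{n-1}}\Phi\Big(\frac{u^TX}{h_K(u)}\Big)h_K(u)\,dS_K(u),$$
and define
$$P(K)=\{X:E_K(X)\le1\},\qquad \Gamma(K)=\frac{|P(K)|}{|K|^m}.$$
The support function of the $m$th order Orlicz projection body $\Pi^m_\Phi K$ is, by definition, the gauge of $P(K)$. Thus $P(K)$ is the polar body $\Pi_\Phi^{m,*}K$.

**Theorem A** (Zhou–Ye–Zhang [11, Theorems 5.2 and 6.2]). *For all $n,m\ge1$ and $K\in\mathcal K$,*
$$\Gamma(K)\le\Gamma(B),$$
*with equality for origin-symmetric ellipsoids. These are the only maximizers in each of the following cases:*

1. *$\Phi$ is strictly convex.*
2. *$\Phi=\phi\circ h_Q$, where $Q\subset\mathbb R^m$ is a convex body containing $0$, and $\phi:[0,\infty)\to[0,\infty)$ is strictly increasing and strictly convex with $\phi(0)=0$.*

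Our proof gives more. Let $\sigma$ be the uniform probability measure on $S^{n-1}$, and let
$$W=\Big\{w\in\mathbb R^m:\int_{S^{n-1}}\Phi(u_nw)\,d\sigma(u)\le1\Big\}.$$
Every ellipsoid in $\mathcal K$ can be written as $T(B+\tau e_n)$ with $T\in GL(n)$ and $0\le\tau<1$.

**Theorem B.** *Let $n\ge2$. For every $\Phi$, every maximizer of $\Gamma$ is an ellipsoid. For $0<\tau<1$, the ellipsoid $T(B+\tau e_n)$ is a maximizer if and only if $\Phi$ is linear on the segment $[0,w/(1-\tau)]$ for every $w\in W$.*

### Previous work

For $m=1$, Petty [8] treated $\Phi(t)=|t|$. Lutwak, Yang and Zhang [5] proved the inequality for general $\Phi$, with uniqueness for strictly convex $\Phi$. Böröczky [2] proved, still for $m=1$, that every maximizer is an ellipsoid. He used Schwarz rounding and an analysis of shadow boundaries.

For general $m$, Haddad, Langharst, Putterman, Roysdon and Ye [3, 4] treated $\Phi=h_Q^p$. Marín Sola [6], following Milman and Yehudayoff [7], gave a shadow-system proof of the inequality for such $\Phi$, without equality cases. The only proof of Theorem A that I know of is the one in [11].

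### What is new

The new step is the passage from equality in Steiner symmetrization to an explicit quadratic equation for $\partial K$ (Lemma 3 and Proposition 4). It identifies the maximizer, which proves the inequality, and it replaces the two separate equality analyses of [11]. Together with two smaller shortcuts, it removes the following ingredients.

| Used in [11] | Used here |
|---|---|
| Characterization of ellipsoids by midpoints of chords | The explicit polynomial (7) |
| For case 2: a projection lemma from [4], reduction to [5], and Gruber's characterization of ellipsoids | The same argument as for case 1 |
| Convergence of iterated Steiner symmetrals | Existence of a maximizer |
| The Ewald–Larman–Rogers theorem and approximation of directions | One term that cancels, in (2) |
| Hausdorff continuity of $\Pi_\Phi^m$ | A three-line semicontinuity argument |

As far as I know, Theorem B is new for general $\Phi$ when $m\ge2$.

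Three ideas come from earlier work.

- The convexity computation in Lemma 2 is that of [5], in the matrix form of [11].
- Böröczky [2] observed, for $m=1$, that the condition $\Phi(w)+\Phi(-w)>0$ can substitute for strict convexity.
- Identity (6) is the Joachimsthal identity from billiards. Arnold and Tabachnikov [1] showed that it characterizes ellipsoids among smooth strictly convex hypersurfaces. We give a different, algebraic argument that needs no regularity.

No result of these papers is used below.

### Standard facts

Besides elementary changes of variables, we use the following (see [9, 10]).

- **Brunn–Minkowski.** A compact convex set $A\subset\mathbb R^m$ satisfies $|\frac12(A-A)|\ge|A|$. If $|A|>0$, equality forces $A$ to have a centre of symmetry. We need this equality case only when $n=1$.
- **Blaschke selection.** For $0<r<R$, the class $\{K\in\mathcal K:rB\subset K\subset RB\}$ is compact in the Hausdorff metric.
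- The measure $S_K$ is weakly continuous in $K$ and is not concentrated on a closed hemisphere.
- A finite convex function on an open convex set is differentiable almost everywhere, and its gradient is continuous on the set where it exists. Pointwise convergence of such functions to a finite limit is locally uniform.

## 2. Preliminaries

Put $\Psi(w,s)=s\Phi(w/s)$ for $s>0$. This function is convex and positively homogeneous in $(w,s)$, and nonincreasing in $s$. Moreover,
$$\Psi(d,s)+\Psi(-d,t)=0\quad\Longrightarrow\quad d=0, \tag{1}$$
as one sees by replacing both $s$ and $t$ by $\max(s,t)$. If $\nu$ denotes the outer unit normal of $K$, then
$$n|K|\,E_K(X)=\int_{\partial K}\Psi\big(\nu(x)^TX,\;x\cdot\nu(x)\big)\,d\mathcal H^{n-1}(x).$$

**Lemma 1.**

(a) *$P(K)$ is a convex body with $0$ in its interior, and its boundary is $\{E_K=1\}$.*

(b) *For $T\in GL(n)$ we have $P(TK)=TP(K)$ and $\Gamma(TK)=\Gamma(K)$.*

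(c) *$\Gamma$ is upper semicontinuous on $\mathcal K$.*

*Proof.* (a) The function $E_K$ is finite and convex, and $E_K(0)=0$. Hence $E_K(\lambda X)\ge\lambda E_K(X)$ for $\lambda\ge1$, and it suffices to show that $E_K(X)=0$ forces $X=0$. If $E_K(X)=0$, the convex set $\{\xi:\Phi(\xi^TX)=0\}$ contains $u/h_K(u)$ for all $u\in\operatorname{supp}S_K$. It is therefore a neighbourhood of $0$. So $\Phi(\xi^TX)+\Phi(-\xi^TX)=0$ for all small $\xi$, and $X=0$.

(b) Let $p_K$ be the gauge of $K$. Write $y=rx$ with $x\in\partial K$. Then $dy=r^{n-1}(x\cdot\nu)\,dr\,d\mathcal H^{n-1}(x)$, and $\nabla p_K(y)=\nu/(x\cdot\nu)$ almost everywhere. Hence
$$E_K(X)=\frac1{|K|}\int_K\Phi\big(\nabla p_K(y)^TX\big)\,dy .$$
The chain rule gives $E_{TK}(TX)=E_K(X)$. The map $X\mapsto TX$ multiplies volume by $|\det T|^m$.

(c) If $K_j\to K$, then $E_{K_j}\to E_K$ pointwise, hence locally uniformly. Fix $\lambda>1$. On $\partial(\lambda P(K))$ we have $E_K\ge\lambda$, so $E_{K_j}>1$ there for large $j$. By convexity, $P(K_j)\subset\lambda P(K)$ for large $j$. ∎

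## 3. One symmetrization

Choose any unit vector as $e_n$, and write
$$K=\{(z,t):z\in D,\ -g(z)\le t\le f(z)\},$$
where $D\subset\mathbb R^{n-1}$ and $f,g$ are concave. The Steiner symmetral $K^\sharp\in\mathcal K$ is obtained by replacing both $f$ and $g$ by $\ell=(f+g)/2$. It has the same volume as $K$. Let $U\subset\operatorname{int}D$ be the set, of full measure in $D$, where $f$ and $g$ are both differentiable.

Write a matrix as $X=(Y,a)$, where $Y$ consists of the first $n-1$ rows and $a$ is the last row. For fixed $Y$, for $z\in U$ and for $k\in\{f,g,\ell\}$, put
$$I_k(z,a)=\Psi\big(a-\nabla k(z)^TY,\ k(z)-z\cdot\nabla k(z)\big).$$
By concavity, the second argument is at least $k(0)>0$.

The vector area element $\nu\,d\mathcal H^{n-1}$ equals $(-\nabla f,1)\,dz$ on the upper graph and $(-\nabla g,-1)\,dz$ on the lower graph. By the homogeneity of $\Psi$,
$$n|K|\,E_K(Y,a)=C(Y)+\int_U\big[I_f(z,a)+I_g(z,-a)\big]\,dz. \tag{2}$$
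Here
$$C(Y)=\int_{\partial D}(f+g)\,\Psi(\nu_D^TY,\ z\cdot\nu_D)\,d\mathcal H^{n-2}(z)$$
is the contribution of the vertical part of $\partial K$, with $\nu_D$ the outer unit normal of $D$. It does not depend on $a$, and it is the same for $K$ and $K^\sharp$. (For $n=1$, the set $U$ is one point of mass $1$, there is no $Y$, and $C=0$.)

**Lemma 2.** $\Gamma(K)\le\Gamma(K^\sharp)$.

*Proof.* The convexity of $\Psi$ gives
$$2I_\ell\Big(z,\frac{a-b}2\Big)\le I_f(z,a)+I_g(z,-b). \tag{3}$$
Add the same inequality with $a$ and $b$ exchanged, and integrate. By (2),
$$2E_{K^\sharp}\Big(Y,\frac{a-b}2\Big)\le E_K(Y,a)+E_K(Y,b). \tag{4}$$
Hence $P(K^\sharp)$ contains the compact set
$$M=\Big\{\Big(Y,\frac{a-b}2\Big):(Y,a),(Y,b)\in P(K)\Big\}.$$
Brunn–Minkowski for each fixed $Y$, followed by Fubini's theorem, gives
$$|P(K)|\le|M|\le|P(K^\sharp)|. \tag{5}$$
Since $|K^\sharp|=|K|$, the lemma follows. ∎

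To study equality, we test (3) at a point where its left side vanishes.

**Lemma 3.** *Let $n\ge2$ and suppose that $\Gamma(K^\sharp)=\Gamma(K)$. Let $z_0\in U$ and $Y$ satisfy $(Y,\nabla\ell(z_0)^TY)\in\partial P(K^\sharp)$, and put*
$$a=\nabla f(z_0)^TY,\qquad b=-\nabla g(z_0)^TY .$$
*Then $(Y,a)$ and $(Y,b)$ lie in $\partial P(K)$, and equality holds in (3) for every $z\in U$.*

*Proof.* By (5), the closed set $M$ has full measure in the convex body $P(K^\sharp)$, so $M=P(K^\sharp)$. Thus there are $(Y,a'),(Y,b')\in P(K)$ with $\frac12(a'-b')=\nabla\ell(z_0)^TY$.

For this pair, the left side of (4) equals $2$ and the right side is at most $2$. So both points lie in $\partial P(K)$, and (3) is an equality for almost every $z$. Both sides of (3) are continuous on $U$, so it is an equality for every $z\in U$.

At $z=z_0$ the left side of (3) is zero. The two vectors on the right side are
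$$d=a'-\nabla f(z_0)^TY\qquad\text{and}\qquad -b'-\nabla g(z_0)^TY=-d.$$
By (1), $d=0$. Hence $a'=a$ and $b'=b$. ∎

## 4. The equation of the boundary

**Proposition 4.** *If $\Gamma(K^\sharp)=\Gamma(K)$ for every direction of symmetrization, then $K$ is an ellipsoid.*

*Proof.* This is trivial for $n=1$, so let $n\ge2$. Fix a nonzero row $w\in\mathbb R^m$, and set
$$L=\{\xi\in\mathbb R^n:\xi w\in P(K)\}.$$
This is a convex body with $0$ in its interior. Call $x\in\partial K$ *regular* if $K$ has only one supporting hyperplane at $x$. Regular points are dense in $\partial K$. For regular $x$, define the nonzero outer normal vector
$$N(x)=|L\cap\nu(x)^\perp|\;\nu(x).$$

**Step 1.** We claim that, for all regular $x$ and $y$,
$$\big(N(x)+N(y)\big)\cdot(y-x)=0. \tag{6}$$

If $[x,y]\subset\partial K$, then a supporting hyperplane at the midpoint also supports $K$ at $x$ and $y$. Both normals are then orthogonal to $y-x$.

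Otherwise take $e_n$ in the direction of $x-y$. Then $x=(z_0,f(z_0))$ and $y=(z_0,-g(z_0))$ with $z_0\in U$. Each ray from the origin in $\mathbb R^{n-1}$ contains a point $\eta$ such that
$$(\eta,\nabla\ell(z_0)\cdot\eta)\,w\in\partial P(K^\sharp).$$
Lemma 3, with $Y=\eta w$, shows that
$$(\eta,\nabla f(z_0)\cdot\eta)\in\partial L\qquad\text{and}\qquad(\eta,-\nabla g(z_0)\cdot\eta)\in\partial L.$$
These are the points of $\nu(x)^\perp$ and $\nu(y)^\perp$ that lie over $\eta$. Hence $L\cap\nu(x)^\perp$ and $L\cap\nu(y)^\perp$ have the same orthogonal projection onto $\mathbb R^{n-1}$. The volumes of the two projections are $N(x)\cdot e_n$ and $-N(y)\cdot e_n$. This proves (6).

**Step 2.** Choose affinely independent regular points $y_0,\dots,y_n$. Let $\lambda_0,\dots,\lambda_n$ be the barycentric coordinates, that is, the affine functions with
$$\sum_i\lambda_i(x)=1,\qquad \sum_i\lambda_i(x)(y_i-x)=0.$$
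Multiply (6) for $y=y_i$ by $\lambda_i(x)$ and sum over $i$. The terms containing $N(x)$ cancel. Thus the polynomial
$$q(x)=\sum_{i=0}^n\lambda_i(x)\,N(y_i)\cdot(y_i-x), \tag{7}$$
which has degree at most two, vanishes at every regular point. By density it vanishes on $\partial K$.

The barycentre $p$ of the $y_i$ lies in the interior of $K$, so every term of $q(p)$ is positive. On each line through $p$, the polynomial $q$ is therefore positive at $p$ and zero at both ends of the chord of $K$. Its restriction to the line is thus a strictly concave quadratic, nonnegative exactly on that chord. Hence the quadratic part of $q$ is negative definite, and $K=\{q\ge0\}$ is an ellipsoid. ∎

## 5. Proof of Theorems A and B

### The inequality

Given $K\in\mathcal K$, choose $0<r<R$ with $rB\subset K\subset RB$. The convex bodies lying between $rB$ and $RB$ form a compact class that is preserved by Steiner symmetrization. By Lemma 1(c), $\Gamma$ attains its maximum on this class at some $K_0$.

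By Lemma 2 and Proposition 4, $K_0$ is an ellipsoid, say $K_0=T(B+\tau e_n)$. Since $(B+\tau e_n)^\sharp=B$,
$$\Gamma(K)\le\Gamma(K_0)=\Gamma(B+\tau e_n)\le\Gamma(B).$$
Origin-symmetric ellipsoids give equality by Lemma 1(b). Every maximizer is an ellipsoid, again by Lemma 2 and Proposition 4.

It remains to decide when $K=B+\tau e_n$, with $0<\tau<1$, is a maximizer. For this body,
$$\ell(z)=\sqrt{1-z\cdot z},\qquad f=\ell+\tau,\qquad g=\ell-\tau .$$

### The position of the origin for $n\ge2$

The set $W=\{w:e_nw\in P(B)\}$ is a convex body with $0$ in its interior. By rotation invariance, $e_n$ can be replaced here by any unit vector.

Suppose that $K$ is a maximizer. Let $w\in\partial W$ and $0<t<1$. Choose a unit vector $\theta=(\eta,t)$, so that $\theta w\in\partial P(B)$. Since $\eta\ne0$ and $\nabla\ell$ maps onto $\mathbb R^{n-1}$, we have $t=\nabla\ell(z_0)\cdot\eta$ for some $z_0\in U$. Lemma 3 therefore applies with $Y=\eta w$ and $a=-b=tw$. Equality in (3) at $z=0$ reads
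$$2\Phi(tw)=(1+\tau)\,\Phi\Big(\frac{tw}{1+\tau}\Big)+(1-\tau)\,\Phi\Big(\frac{tw}{1-\tau}\Big).$$
So the convex function $\Phi$ is affine on the segment $[tw/(1+\tau),\,tw/(1-\tau)]$.

In case 1 of Theorem A this is impossible. In case 2 it is impossible once we choose $w\in\partial W$ with $h_Q(w)>0$. This proves Theorem A for $n\ge2$.

For general $\Phi$, let $t$ range over $(0,1)$. The relative interiors of these segments cover the open segment from $0$ to $w/(1-\tau)$. Hence $\Phi$ is linear on $[0,w/(1-\tau)]$, and the condition in Theorem B is necessary.

Conversely, assume that condition. It gives $\Psi(w,s)=\Phi(w)$ for all $w\in W$ and $s\ge1-\tau$. Let $X\in P(B)$ and $u\in S^{n-1}$. The matrix $2uu^T-I$ is orthogonal, so $(2uu^T-I)X\in P(B)$. Averaging with $X$ gives $uu^TX\in P(B)$, that is, $u^TX\in W$.

Since $h_K\ge1-\tau$ and $S_K=S_B$, it follows that $E_K=E_B$ on $P(B)$. Hence $P(K)\supset P(B)$, and $K$ is a maximizer. This proves Theorem B.

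### The position of the origin for $n=1$

Assume case 1 or case 2 of Theorem A, and suppose that $K=[\tau-1,\tau+1]$ is a maximizer. Here
$$2E_K(w)=\Psi(w,1+\tau)+\Psi(-w,1-\tau).$$
Equality holds throughout (5). By the equality case of Brunn–Minkowski, $P(K)$ is a translate of the origin-symmetric body $M=P(B)$.

Write $P(K)=P(B)+\gamma w$ with $w\in\partial P(B)$ and $\gamma\in\mathbb R$. Then $|\gamma|<1$, because $0$ is interior to $P(K)$. After changing the signs of both $w$ and $\gamma$ if necessary, $\Phi$ is strictly convex on the ray through $w$.

The points $a=(1+\gamma)w$ and $b=-(1-\gamma)w$ lie in $\partial P(K)$. They give equality in (4), hence in (3). Strict convexity yields
$$\frac{1+\gamma}{1+\tau}=\frac{1-\gamma}{1-\tau},$$
so $\gamma=\tau$. Since $\Psi$ is nonincreasing in its second argument,
$$1=E_K\big((1+\tau)w\big)\ge(1+\tau)E_B(w)=1+\tau.$$
This contradicts $\tau>0$ and completes the proof of Theorem A. ∎
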